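\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}

\begin{document}

\baselineskip=16pt

\title[Butler's conjecture]{A short proof of Butler's conjecture for linear series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Linear series, kernel bundle, stability, Brill-Noether, Petri curve}
\subjclass[2020]{14H60, 14H51}

\begin{abstract}
Let $(L,V)$ be a general linear series on a general curve $C$ of genus $g\ge1$. Bhosle, Brambila-Paz and Newstead proved that the kernel of $V\otimes\cO_C\to L$ is semistable, as conjectured by D. C. Butler. We deduce this from classical Brill-Noether theory by one parameter count on the fixed curve $C$, with no degeneration, induction or wall crossing. The count also shows that the kernel is stable on every Petri curve of genus $g\ge3$.
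\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The purpose of this paper is to give a short proof of Butler's conjecture on the kernel bundle of a general linear series. A small addition to the proof gives stability on every Petri curve of genus at least $3$.

Throughout, $C$ is a smooth irreducible complex projective curve of genus $g\ge1$, and $n\ge2$. A linear series of type $(d,n+1)$ is a pair $(L,V)$, where $L$ is a line bundle of degree $d$ and $V\subset H^0(L)$ has dimension $n+1$. When $V$ generates $L$, the sequence
\begin{equation}\label{eqM}
0\to M_{L,V}\to V\otimes\cO_C\to L\to0
\end{equation}
defines a bundle $M_{L,V}$ of rank $n$ and degree $-d$. The rank one case of \cite[Conjecture 2]{bu}, in the form given to it in \cite{bbn2}, is the following.

\begin{conjecture}\label{conj1}
If $C$ is general of genus $g\ge1$ and $(L,V)$ is general, then $M_{L,V}$ is semistable.
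\end{conjecture}

For $g\ge3$, Bhosle, Brambila-Paz and Newstead proposed a stronger statement, with an explicit condition on the curve (\cite[Conjecture 9.5]{bbn1}, \cite[Conjecture 1.3]{bbn2}).

\begin{conjecture}\label{conj2}
If $C$ is any Petri curve of genus $g\ge3$ and $(L,V)$ is general, then $M_{L,V}$ is stable.
\end{conjecture}

The range $d\le g+n$ was settled in \cite{bu,bp}; the difficulty lies with incomplete series. Conjecture \ref{conj1} was first proved in \cite[Theorem 5.1]{bbn2}. That proof combines wall-crossing estimates for coherent systems, a theorem of Aprodu, Farkas and Ortega \cite{afo} obtained by degeneration, and results on bundles of slope at most $2$ which go back to Mercat \cite{mer}. Farkas and Larson \cite[Theorem 1.3]{fl} later proved stability on a general curve of genus $g\ge3$, in any characteristic. They degenerate to reducible nodal curves and use a notion of stability adapted to such curves. For $g\ge8$ there is a third proof, by Feyzbakhsh, Novik and Ortega \cite{fno}, which uses Bridgeland stability and curves on K3 surfaces. To our knowledge Conjecture \ref{conj2} has remained open; the known cases are listed in \cite[Remark 2.4]{bn}.

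Our argument takes place on one smooth curve, and the only substantial result it quotes is the classical description of the varieties of linear series on a Petri curve. It runs as follows. A quotient of $M_{L,V}^*$ of rank $s$ and degree $e$, together with $n$ generating sections, depends on at most
$$ne-s(g-1)$$
parameters. For $d\ge g+n$, each choice of these data imposes at least
$$s(d+1-g)$$
conditions on the map $C\to\PP^n$, namely $s$ at each of $d+1-g$ points of a hyperplane section. The first number minus the second is $ne-sd$. So for a general series every quotient has $ne\ge sd$, and this is semistability.

Counting the parameters of destabilised series is a familiar strategy, used for this problem in \cite{mis,bbn1,bbn2,fno}. Lemmas \ref{lemquot} and \ref{lembounds} are also known, and we include their proofs. What we believe to be new is the count itself, in which restriction to a hyperplane section removes the need to estimate any space of extensions.

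Section \ref{back} states the facts from Brill-Noether theory that we use, and section \ref{quot} counts the quotients. In section \ref{key} we count the conditions and obtain the key theorem.

\medskip
\noindent{\bf Theorem \ref{thkey}.} \begin{em}Suppose that $C$ is a Petri curve, $d\ge g+n$, $0<s<n$ and $ne<sd$. If $(L,V)$ is general of type $(d,n+1)$, then $M_{L,V}^*$ has no quotient bundle of rank $s$ and degree $e$.\end{em}
\medskip

Conjecture \ref{conj1} follows in section \ref{butler}.

\medskip
\noindent{\bf Theorem \ref{thmain}.} \begin{em}On a Petri curve of genus $g\ge1$, and in particular on a general curve, $M_{L,V}$ is semistable for the general linear series $(L,V)$ of type $(d,n+1)$.\end{em}
\medskip

In section \ref{stable}, which is not needed for Theorem \ref{thmain}, we improve the count by one and prove Conjecture \ref{conj2}.

\medskip
\noindent{\bf Theorem \ref{thstable}.} \begin{em}On a Petri curve of genus $g\ge3$, $M_{L,V}$ is stable for the general linear series $(L,V)$ of type $(d,n+1)$.\end{em}

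\section{Background}\label{back}

Write $K$ for the canonical bundle of $C$. One calls $C$ a \emph{Petri curve} if $H^0(A)\otimes H^0(K\otimes A^*)\to H^0(K)$ is injective for all line bundles $A$. Every curve of genus $1$ is Petri, and so is a general curve of any genus \cite{gie}.

For $r\ge1$, let $G^r_e$ be the variety of linear series of type $(e,r+1)$ on $C$, and put
$$\rho(r,e):=g-(r+1)(g+r-e).$$

\begin{proposition}\label{propbn}
{\rm\cite[IV (4.1), V (1.1) and V (1.4)]{acgh}} On a Petri curve, $G^r_e$ is non-empty if and only if $\rho(r,e)\ge0$. It is then smooth of pure dimension $\rho(r,e)$, and it is irreducible if $\rho(r,e)>0$.
\end{proposition}

\begin{remark}\label{remgen}
A \emph{general} linear series of type $(d,n+1)$ is one lying in a suitable dense open subset of $G^n_d$. On a Petri curve it is generated, since the series with a base point form the image of $C\times G^n_{d-1}$, which has dimension at most $\rho(n,d)-n$.
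\end{remark}

Let $P^r_e$ be the variety of non-degenerate morphisms $C\to\PP^r$ of degree $e$. Its points are the isomorphism classes of line bundles of degree $e$ equipped with $r+1$ linearly independent sections having no common zero. Thus $P^r_e$ is a $\mathrm{PGL}(r+1)$-bundle over the open set of generated series in $G^r_e$. If $C$ is Petri and $P^r_e\ne\emptyset$, it follows that $\rho(r,e)\ge0$ and
\begin{equation}\label{eqP}
\dim P^r_e=\rho(r,e)+(r+1)^2-1=(r+1)e-r(g-1).
\end{equation}

\section{Quotient Bundles}\label{quot}

In this section we bound the number of parameters on which a quotient of $M_{L,V}^*$ can depend.

\begin{lemma}\label{lemquot}
Let $(L,V)$ be generated of type $(d,n+1)$ and let $Q$ be a quotient bundle of $M_{L,V}^*$ of rank $s$, where $0<s<n$. Given a basis $f_0,\dots,f_n$ of $V$, let $q_0,\dots,q_n\in H^0(Q)$ be the images of the dual basis under $V^*\otimes\cO_C\to M_{L,V}^*\to Q$. Then $h^0(Q^*)=0$ and
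\begin{equation}\label{eqrel}
f_0q_0+f_1q_1+\dots+f_nq_n=0\quad\text{in }H^0(L\otimes Q).
\end{equation}
If the basis is general, then $q_1,\dots,q_{s+1}$ generate $Q$.
\end{lemma}

\begin{proof}
We have $Q^*\subset M_{L,V}$ and $h^0(M_{L,V})=0$. The relation \eqref{eqrel} says that the composite $L^*\to V^*\otimes\cO_C\to Q$ is zero. For each $p\in C$ the map from $V^*$ to the fibre $Q_p$ is onto, so the $(s+1)$-tuples in $V^*$ whose images fail to span $Q_p$ have codimension $2$. As $\dim C=1$, a general tuple spans every fibre.
\end{proof}

We next use the dual span construction (see \cite{pr,bu}). Let $Q$ be any bundle of rank $s\ge1$ and degree $e$, with $h^0(Q^*)=0$, which is generated by sections $q_1,\dots,q_{s+1}$. Dualising $\cO_C^{s+1}\to Q$ gives
\begin{equation}\label{eqA}
0\to Q^*\to\cO_C^{s+1}\xrightarrow{(u_1,\dots,u_{s+1})}A\to0,\qquad A=\det Q.
\end{equation}
The sections $u_i$ are linearly independent because $h^0(Q^*)=0$. So $(A;u_1,\dots,u_{s+1})$ is a point of $P^s_e$, and this point determines $(Q;q_1,\dots,q_{s+1})$. Write $U\subset H^0(A)$ for the span of the $u_i$, and $U\cdot H^0(K)$ for the image of $U\otimes H^0(K)$ in $H^0(A\otimes K)$.

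Part (i) of the next lemma is standard (see \cite[Lemma 3.2]{bbn1}). Part (ii) is contained in \cite[Lemma 2]{sie}, which extends a result of Ionescu; we prove it by the classical lower bound for the dimension of a product of two linear series.

\begin{lemma}\label{lembounds}
Let $Q$ be as in \eqref{eqA}.
\begin{itemize}
\item[(i)] If $C$ is Petri, then $\frac es\ge1+\frac g{s+1}$.
\item[(ii)] $h^0(Q)\le e$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the inequality $\rho(s,e)\ge0$. For (ii), tensor \eqref{eqA} by $K$ to get $h^0(Q^*\otimes K)=(s+1)g-\dim U\cdot H^0(K)$. By Riemann-Roch,
\begin{equation}\label{eqh0}
h^0(Q)=e+g+s-\dim U\cdot H^0(K).
\end{equation}
Choose bases $a_1,\dots,a_{s+1}$ of $U$ and $\omega_1,\dots,\omega_g$ of $H^0(K)$, each with strictly increasing orders of vanishing at a fixed point of $C$. The $g+s$ products
$$a_1\omega_1,\ a_2\omega_1,\ \dots,\ a_{s+1}\omega_1,\ a_{s+1}\omega_2,\ \dots,\ a_{s+1}\omega_g$$
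have distinct orders there, so they are linearly independent.
\end{proof}

This already deals with small degrees, as in \cite{bu,bp}.

\begin{corollary}\label{corsmall}
If $C$ is Petri and $d<g+n$, then $M_{L,V}$ is stable for every generated $(L,V)$ of type $(d,n+1)$.
\end{corollary}

\begin{proof}
By Lemmas \ref{lemquot} and \ref{lembounds}(i), a quotient bundle of $M_{L,V}^*$ of rank $s$, $0<s<n$, has slope at least $1+\frac gn>\frac dn$.
\end{proof}

For $0<s<n$, let $R=R_{s,e}$ be the set of isomorphism classes of tuples $q=(Q;q_1,\dots,q_n)$, where $Q$ is a bundle of rank $s$ and degree $e$ with $h^0(Q^*)=0$, the $q_i$ are sections of $Q$, and $q_1,\dots,q_{s+1}$ generate $Q$. It is an open subset of a Quot scheme of $\cO_C^n$. The section $q_0$ of Lemma \ref{lemquot} is deliberately left out.

\begin{lemma}\label{lemR}
If $C$ is Petri, then $\dim R\le ne-s(g-1)$.
\end{lemma}

\begin{proof}
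The sequence \eqref{eqA} defines a morphism $R\to P^s_e$. A fibre consists of the choices of $q_{s+2},\dots,q_n\in H^0(Q)$. By \eqref{eqP} and Lemma \ref{lembounds}(ii),
\[\dim R\le(s+1)e-s(g-1)+(n-s-1)e=ne-s(g-1).\qedhere\]
\end{proof}

\section{Key Theorem}\label{key}

In this section $C$ is Petri and $d\ge g+n$. Put
$$m:=d+1-g,\qquad\text{so that }\ n+1\le m\le d.$$
Let $T$ be the set of reduced effective divisors $D$ of degree $d$ such that $h^0(\cO_C(D'))=1$ for every effective $D'\le D$ of degree $g$. A general effective divisor of degree $g$ is non-special, so $T$ is a dense open subset of the $d$-th symmetric product of $C$. If $D\in T$ and $p\in D$, then $D$ and $D-p$ are non-special. Hence $\cO_C(D)$ is generated and $h^0(\cO_C(D))=m$.

Consider the open set
$$X:=\{(L;f_0,\dots,f_n)\in P^n_d\mid\dv f_0\in T\}.$$
Over a given $D\in T$ we may take $L=\cO_C(D)$, with $f_0$ its canonical section. The fibre of $X\to T$ is then a non-empty open subset of $H^0(L)^n$, and so
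$$\dim X=d+nm.$$
Fix $s$ and $e$ with $0<s<n$. Let $Z\subset X\times R$ be the closed subset on which
\begin{equation}\label{eqZ}
f_1q_1+\dots+f_nq_n\ \text{ vanishes at every point of }\dv f_0,
\end{equation}
and let $Z(D,q)$ be the fibre of $Z\to T\times R$ over $(D,q)$.

\begin{lemma}\label{lemcrit}
If $\dim Z<\dim X$ and $(L,V)$ is general of type $(d,n+1)$, then $M_{L,V}^*$ has no quotient bundle of rank $s$ and degree $e$.
\end{lemma}

\begin{proof}
There is a non-empty open set $X'\subset X$ which misses the image of $Z$. The image of $X'$ in $G^n_d$ is open, and it is dense because $\rho(n,d)\ge g>0$. Let $(L,V)$ lie in this image. Then a general basis of $V$ defines a point of $X'$. If a quotient $Q$ of rank $s$ and degree $e$ existed, then by Lemma \ref{lemquot} a general basis would also define a point $(Q;q_1,\dots,q_n)$ of $R$. Since \eqref{eqrel} implies \eqref{eqZ}, we would have a point of $Z$ lying over $X'$, a contradiction.
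\end{proof}

\begin{lemma}\label{lemfibre}
For all $(D,q)\in T\times R$, we have $\dim Z(D,q)\le(n-s)m$.
\end{lemma}

\begin{proof}
Let $L=\cO_C(D)$ and choose distinct points $p_1,\dots,p_m$ of $D$. Removing $m-1$ of them from $D$ leaves a divisor of degree $g$. By the definition of $T$, a section of $L$ vanishing at any $m-1$ of the $p_j$ is therefore a multiple of $f_0$. So the evaluation map
$$H^0(L)\to L_{p_1}\oplus\dots\oplus L_{p_m}$$
has kernel $\CC f_0$, and its image is a hyperplane containing no coordinate axis. We can thus trivialise the lines $L_{p_j}$ so that this hyperplane is $x_1+\dots+x_m=0$.

To $f=(f_1,\dots,f_n)\in H^0(L)^n$ attach the vectors
$$v_j=(f_1(p_j),\dots,f_n(p_j))\in\CC^n,\qquad1\le j\le m.$$
Their sum is zero, and the linear map $f\mapsto(v_1,\dots,v_m)$ has kernel of dimension $n$. Let $N_j$ be the kernel of the surjection $\CC^n\to Q_{p_j}$ given by $q_1,\dots,q_n$; it has dimension $n-s$. If $f\in Z(D,q)$, then $v_j\in N_j$ by \eqref{eqZ}, so $(v_1,\dots,v_m)$ lies in the kernel of the addition map
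$$\sigma:N_1\oplus\dots\oplus N_m\to\CC^n.$$

We may suppose that $Z(D,q)$ contains some $f$. Its vectors $v_j$ span $\CC^n$: otherwise a non-trivial combination of $f_1,\dots,f_n$ would vanish at all the $p_j$ and so be a multiple of $f_0$, whereas $f_0,\dots,f_n$ are independent. Hence $\sigma$ is surjective, and
\[\dim Z(D,q)\le n+\dim\ker\sigma=n+\bigl((n-s)m-n\bigr)=(n-s)m.\qedhere\]
\end{proof}

\begin{theorem}\label{thkey}
Suppose that $C$ is a Petri curve, $d\ge g+n$, $0<s<n$ and $ne<sd$. If $(L,V)$ is general of type $(d,n+1)$, then $M_{L,V}^*$ has no quotient bundle of rank $s$ and degree $e$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lemR} and \ref{lemfibre}, and since $m+g-1=d$,
\begin{equation}\label{eqcount}
\begin{aligned}
\dim Z&\le\dim R+d+(n-s)m\\
&\le ne-s(g-1)+d+(n-s)m\\
&=\dim X+ne-sd.
\end{aligned}
\end{equation}
Now apply Lemma \ref{lemcrit}.
\end{proof}

\begin{remark}
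The geometry behind Lemma \ref{lemfibre} is that $m$ points of $D$ can be sent to general points $[v_j]$ of a hyperplane in $\PP^n$. Interpolation problems of this kind, and their relation to the restricted tangent bundle $M_{L,V}^*\otimes L$, are studied by degeneration in \cite{lar}.
\end{remark}

\section{Butler's Conjecture}\label{butler}

We can now deduce Conjecture \ref{conj1}.

\begin{theorem}\label{thmain}
On a Petri curve of genus $g\ge1$, and in particular on a general curve, $M_{L,V}$ is semistable for the general linear series $(L,V)$ of type $(d,n+1)$.
\end{theorem}

\begin{proof}
By Remark \ref{remgen} and Corollary \ref{corsmall}, we may assume that $d\ge g+n$. If $M_{L,V}$ is not semistable, its dual has a quotient bundle of rank $s$ and degree $e$ with $0<s<n$ and $ne<sd$. This quotient is generated, so $e\ge0$. There are only finitely many such pairs $(s,e)$, and Theorem \ref{thkey} excludes each of them on a dense open subset of $G^n_d$.
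\end{proof}

\section{Conjecture \ref{conj2}}\label{stable}

To obtain stability we must improve \eqref{eqcount} by one. A Petri curve of genus $g\ge3$ is not hyperelliptic, since $\rho(1,2)<0$, and this sharpens Lemma \ref{lembounds}(ii) as follows (compare \cite[Proposition 2]{sie}).

\begin{lemma}\label{lemstrict}
Suppose that $C$ is non-hyperelliptic of genus $g\ge3$, and let $Q$ and $U$ be as in section \ref{quot}. Then $\dim U\cdot H^0(K)\ge g+s+1$ and $h^0(Q)\le e-1$.
\end{lemma}

\begin{proof}
Keep the bases from the proof of Lemma \ref{lembounds}. The pencil $U'=\langle a_s,a_{s+1}\rangle$ generates an invertible subsheaf $A'\subset A$ of degree at least $2$. As $K$ is very ample, $h^0(K\otimes A'^*)\le g-2$. The sequence
$$0\to K\otimes A'^*\to U'\otimes K\to K\otimes A'\to0$$
then gives $\dim U'\cdot H^0(K)\ge g+2$. At the chosen point, every element of $U'\cdot H^0(K)$ vanishes to at least the order of $a_s\omega_1$. The $s-1$ products $a_1\omega_1,\dots,a_{s-1}\omega_1$ have distinct smaller orders, so they are independent modulo this subspace. This proves the first inequality, and the second follows from \eqref{eqh0}.
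\end{proof}

\begin{theorem}\label{thstable}
On a Petri curve of genus $g\ge3$, $M_{L,V}$ is stable for the general linear series $(L,V)$ of type $(d,n+1)$.
\end{theorem}

\begin{proof}
Again we may assume that $d\ge g+n$. It suffices to show that
\begin{equation}\label{eqstrict}
\dim Z<\dim X+ne-sd
\end{equation}
whenever $0<s<n$, for then Lemma \ref{lemcrit} excludes the finitely many pairs $(s,e)$ with $0\le ne\le sd$.

If $s\le n-2$, the bound $h^0(Q)\le e-1$ lowers the estimate of Lemma \ref{lemR} by $n-s-1\ge1$. So \eqref{eqstrict} follows from the first line of \eqref{eqcount}.

Now let $s=n-1$. Fix $q\in R$, with dual span $(A;u_1,\dots,u_n)$. For $D\in T$, regard the sections of $\cO_C(D)$ as rational functions. At each $p\in D$ choose a local coordinate $z$ and a trivialisation of $A$, and trivialise $K$ by $dz$. By \eqref{eqA}, the kernel of $\CC^n\to Q_p$ is spanned by $(u_1(p),\dots,u_n(p))$. So, if $f\in Z(D,q)$, there are scalars $c_p$ such that every $f_i$ has principal part $c_pu_i(p)/z$ at $p$. These scalars determine each $f_i$ up to an additive constant. The residue theorem for $f_i\omega$ gives
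$$\sum_{p\in D}c_p\,u_i(p)\,\omega(p)=0\qquad\text{for }1\le i\le n,\ \omega\in H^0(K).$$
Thus $(c_p)\in\CC^d$ annihilates the image of the evaluation map $U\cdot H^0(K)\to\CC^d$. We have $d\ge g+n$, and $\dim U\cdot H^0(K)\ge g+n$ by Lemma \ref{lemstrict}. Hence this image has dimension at least $g+n$ for $D$ in a dense open subset of $T$ (depending on $q$). For such $D$,
$$\dim Z(D,q)\le n+(d-g-n)=m-1.$$
The other divisors $D$ form a set of dimension at most $d-1$, and for them $\dim Z(D,q)\le m$ by Lemma \ref{lemfibre}. Every fibre of $Z\to R$ therefore has dimension at most $d+m-1$. This improves the first line of \eqref{eqcount} by one and proves \eqref{eqstrict}.
\end{proof}

\begin{remark}
The hypothesis $g\ge3$ is needed. For $g=2$ and $d=2n$, the general $M_{L,V}$ is semistable but not stable (see \cite[Theorem 8.2]{bbn1}).
\end{remark}

\end{document}
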